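\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}(2,\R)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Tight contact circles on hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact circle on a three-manifold is a pair of $1$-forms all of whose
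nontrivial linear combinations are contact forms. By work of Geiges and
Gonzalo, contact circles exist on every closed orientable three-manifold,
while taut ones exist only on certain Seifert manifolds. We show that
\emph{tight} contact circles exist on closed hyperbolic manifolds. For
every nontrivial fibered knot in a homology sphere, $1/n$-surgery carries a
universally tight contact circle once $|n|$ is large. Moreover, every
closed oriented three-manifold is one surgery away from a hyperbolic
manifold with the same homology which carries such a circle. The circles
extend to coframes that satisfy the structure equations of
$\mathfrak{sl}(2,\R)$ up to an arbitrarily small error, with any given
number of derivatives. Hence the classification of taut contact circles
has no approximate version. Tightness follows from a Liouville structure on
the product of the manifold with an interval.
\end{abstract}

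\maketitle
\tableofcontents

\section{Introduction}

The unit cotangent bundle of an oriented Riemannian surface carries a whole
circle of contact forms, obtained by rotating the canonical form along the
fibers. Geiges and Gonzalo \cite{GG95} turned this example into a
definition. A \emph{contact circle} on a $3$-manifold $M$ is a pair of
$1$-forms $(\alpha_1,\alpha_2)$ such that
\[
\alpha^\theta:=\cos\theta\,\alpha_1+\sin\theta\,\alpha_2
\]
is a contact form for every $\theta$. It is \emph{taut} if the volume form
$\alpha^\theta\wedge d\alpha^\theta$ does not depend on $\theta$.

The existence problem is solved for both notions, with opposite outcomes.
A closed $3$-manifold carries a taut contact circle if and only if it is a
quotient of $\mathrm{SU}(2)$, $\SLt$ or $\widetilde{\mathrm E}(2)$ by a
discrete subgroup acting on the left \cite{GG95}. All of these are Seifert
fibered. General contact circles, however, exist on every closed orientable
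$3$-manifold \cite{GG97}.

Contact topology suggests a third notion. On a closed manifold the contact
structures $\ker\alpha^\theta$ are all isotopic, by Gray's theorem, and we
call the circle \emph{(universally) tight} if they are (universally) tight.
This is a real restriction, since some manifolds have no tight contact
structure at all \cite{EH01}. The tight circles that we know of in the
literature \cite{GG95,GG97} live on Seifert manifolds, torus bundles, and
connected sums of these. To our knowledge, it has remained open whether any
closed hyperbolic manifold carries one. We show that many do.

\subsection{Contact circles on Dehn fillings}

Let $K$ be a fibered knot of genus $g\geq1$ in a closed connected oriented
$3$-manifold $Y$. We say that $K$ has \emph{trivial Euler class} if the
plane field tangent to the pages has zero Euler class in
$H^2(Y\setminus K;\Z)$. This is automatic when $Y$ is an integral homology
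sphere, because the group vanishes. We write $Y_{p/n}(K)$ for the result of
$p/n$-surgery, with respect to the page framing. A slope $p/n$, with
$n\geq1$ and $p\neq0$, is \emph{admissible} if
\[
p \ \text{ divides }\ (2g-1)n-1 .
\]
Then $p$ and $n$ are coprime. The slopes $\pm1/n$ are always admissible.

\begin{thm}[Tight contact circles]\label{thm:circles}
Let $K\subset Y$ be a fibered knot of genus $g\geq 1$ with trivial Euler
class. There is $\delta>0$ such that, for every admissible slope with
$|p|/n<\delta$, the manifold $M=Y_{p/n}(K)$ carries a universally tight
contact circle. Each contact structure in the circle is a boundary
component of a Liouville domain diffeomorphic to $[-1,1]\times M$.
\end{thm}

The monodromy is arbitrary, subject to the Euler class condition. Taking it
pseudo-Anosov gives the examples we are after.

\begin{cor}[Hyperbolic examples]\label{cor:hyp}\leavevmode
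\begin{enumerate}
\item If $K$ is a hyperbolic fibered knot in an integral homology sphere
$Y$, then $Y_{\pm1/n}(K)$ is a hyperbolic homology sphere with a
universally tight contact circle for all large $n$.
\item Every closed connected oriented $3$-manifold $Y$ contains a knot $K$
such that, for all large $n$, the manifolds $Y_{\pm1/n}(K)$ are hyperbolic,
have the homology groups of $Y$, and carry universally tight contact
circles.
\end{enumerate}
In both cases infinitely many diffeomorphism types occur.
\end{cor}

\subsection{Almost homogeneous coframes}

A contact circle on a hyperbolic manifold cannot be taut, but ours come
arbitrarily close. Let $(\alpha_1,\alpha_2,\alpha_3)$ be a coframe on a
closed $3$-manifold $M$, with dual frame $(X_1,X_2,X_3)$. Its structure
functions form a $3\times3$ matrix $Q$, defined by
\[
\alpha_i\wedge d\alpha_j=Q_{ij}\,\vol,\qquad
\vol:=\alpha_1\wedge\alpha_2\wedge\alpha_3 .
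\]
Put $Q_0:=\diag(1,1,-1)$. The equation $Q=Q_0$ says that
\begin{equation}\label{eq:MC}
d\alpha_1=\alpha_2\wedge\alpha_3,\qquad
d\alpha_2=\alpha_3\wedge\alpha_1,\qquad
d\alpha_3=-\alpha_1\wedge\alpha_2 .
\end{equation}
These are the Maurer--Cartan equations of $\mathfrak{sl}(2,\R)$. They make
$(\alpha_1,\alpha_2)$ a taut contact circle and $M$ a quotient of $\SLt$.

\begin{definition}
The \emph{defect of order $d$} of the coframe is
\[
D_d:=\max_{0\leq j\leq d}\ \max_{i_1,\dots,i_j}\ \sup_M\,
\big\|X_{i_1}\cdots X_{i_j}(Q-Q_0)\big\|,
\]
where $\|\cdot\|$ is the Euclidean operator norm.
\end{definition}

\begin{thm}[Almost homogeneous coframes]\label{thm:coframe}
Let $K\subset Y$ be as in Theorem~\ref{thm:circles}. There are $\delta_0>0$
and constants $C_0,C_1,\dots$ such that, for every admissible slope with
$|p|/n<\delta_0$, the manifold $Y_{p/n}(K)$ carries a smooth coframe with
\[
D_d\leq C_d\,\frac{|p|}{n}\qquad\text{for all }d\geq0 .
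\]
\end{thm}

\begin{cor}[No approximate classification]\label{cor:unstable}
For every $\eps>0$ and $d\geq0$, there is a closed hyperbolic $3$-manifold
which carries
\begin{enumerate}
\item a universally tight contact circle and a volume form $\vol$ with
\[
(1-\eps)\,\vol\leq\alpha^\theta\wedge d\alpha^\theta\leq(1+\eps)\,\vol
\qquad\text{for all }\theta;
\]
\item a Riemannian metric and a global orthonormal frame in which the
curvature tensor and its first $d$ covariant derivatives are everywhere
$\eps$-close to those of the left-invariant metric
$\alpha_1^2+\alpha_2^2+\alpha_3^2$ on $\SLt$ given by \eqref{eq:MC}.
\end{enumerate}
\end{cor}

Part (2) is an analogue, for $\SLt$-geometry, of the examples of Gromov and
Thurston \cite{GT87} in dimensions at least four, which have curvature
arbitrarily close to $-1$ and admit no hyperbolic metric.

\begin{remark} The proof draws on several known constructions.
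\begin{enumerate}
\item On the knot complement, we rotate a coframe of the pages $k$ times
while going once around the base circle. This is the classical way to
produce contact structures on torus bundles; see \cite{Gi99}. Our third
form $\alpha_3$ is a contact form of the type used by Thurston and
Winkelnkemper \cite{TW75}.
\item The pages carry hyperbolic metrics, and their cusp is turned into a
cone point by a warped product interpolation, as in \cite{GT87}. For
trivial monodromy, admissibility is the relation of Raymond and Vasquez
\cite{RV81} that describes fiberwise covers of unit tangent bundles of
orbifolds; see also \cite{GG12} and Remark~\ref{rem:check}.
\item The Liouville structures are perturbations of the one found by McDuff
\cite{McD91}, Geiges \cite{Ge95} and Mitsumatsu \cite{M95}.
\end{enumerate}
What ties these together is that one integer $k$ does two jobs. It makes
the error caused by the monodromy of size $1/|k|$, and it makes the coframe
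extend over the surgery torus.
\end{remark}

\textbf{A word on conventions.} All objects are $\mathcal C^\infty$.
Admissibility is unchanged under $p\mapsto-p$, so the statements do not
depend on the sign convention for slopes. A manifold with a coframe is
oriented by $\vol$, which need not be the orientation inherited from $Y$.

\section{Coframes and Liouville domains}\label{sec:liouville}

This section shows that a coframe of small defect yields a universally
tight contact circle. When \eqref{eq:MC} holds, the form
$e^s\alpha_1+e^{-s}\alpha_3$ is a Liouville form on $[-1,1]\times M$. This
is McDuff's domain, written as a Liouville pair in the sense of
\cite{MNW13}; see \cite[Section 2.2]{CLMM22} for this description. We need
a version with an error term.

\begin{lemma}\label{lem:liouville}
Let $(\alpha_1,\alpha_2,\alpha_3)$ be a coframe with $D_0\leq1/4$ on a
closed $3$-manifold $M$. Then $(\alpha_1,\alpha_2)$ is a contact circle,
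with
\begin{equation}\label{eq:pinch}
(1-D_0)\,\vol\leq\alpha^\theta\wedge d\alpha^\theta\leq(1+D_0)\,\vol .
\end{equation}
For each $\theta$, the form $\lambda=e^s\alpha^\theta+e^{-s}\alpha_3$ makes
$[-1,1]_s\times M$ a Liouville domain, and the contact structure on
$\{1\}\times M$ is isotopic to $\ker\alpha^\theta$.
\end{lemma}

\begin{proof}
Write $a=\alpha^\theta$ and $b=\alpha_3$, and define functions on $M$ by
\[
a\wedge da=A\,\vol,\quad b\wedge db=-B\,\vol,\quad
a\wedge db=P\,\vol,\quad b\wedge da=P'\,\vol .
\]
Evaluating the bilinear form $Q$ on the unit vectors
$(\cos\theta,\sin\theta,0)$ and $(0,0,1)$, we see that $|A-1|$, $|B-1|$,
$|P|$ and $|P'|$ are at most $D_0$. This proves \eqref{eq:pinch}. From
$d\lambda=ds\wedge(e^sa-e^{-s}b)+e^sda+e^{-s}db$ we get
\[
d\lambda\wedge d\lambda=2\big(e^{2s}A+e^{-2s}B+P-P'\big)\,ds\wedge\vol .
\]
The bracket is at least $\frac34\cdot2-\frac12>0$, so $d\lambda$ is
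symplectic.

For $0\leq u\leq e^{-2}$ we have
\begin{align*}
(a+ub)\wedge d(a+ub)&=\big(A+u(P+P')-u^2B\big)\,\vol,\\
(b+ua)\wedge d(b+ua)&=-\big(B-u(P+P')-u^2A\big)\,\vol,
\end{align*}
and both brackets are at least $\frac34-\frac u2-\frac54u^2>0$. Taking
$u=e^{-2}$ shows that $\lambda$ restricts to a positive contact form on
both boundary components, with the boundary orientation. Equivalently, the
Liouville vector field points outwards. Finally, Gray's theorem for the
family $a+ub$ provides the isotopy.
\end{proof}

\begin{proposition}\label{prop:tight}
If $D_0\leq1/4$, then the contact circle $(\alpha_1,\alpha_2)$ is
universally tight.
\end{proposition}

\begin{proof}
By the theorem of Gromov and Eliashberg \cite{Gr85,E90}, each boundary
component of a compact symplectic $4$-manifold with convex boundary is
tight. (One may reduce to connected boundary by capping off the other
components \cite{E04}.) So $\xi=\ker\alpha^\theta$ is tight by
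Lemma~\ref{lem:liouville}. The pullback of the coframe to a finite cover
has the same defect, so $\xi$ remains tight on every finite cover.

The group $\pi_1(M)$ is residually finite, by \cite{He87} and
geometrization. Suppose that the universal cover contains an overtwisted
disk $\Delta$. Only finitely many nontrivial deck transformations $\gamma$
satisfy $\gamma\Delta\cap\Delta\neq\emptyset$. Choose a finite index
subgroup containing none of them. Then $\Delta$ embeds in the corresponding
finite cover, a contradiction.
\end{proof}

\section{Construction of the coframes}\label{sec:construction}

We now prove Theorem~\ref{thm:coframe}. The choices in
Sections~\ref{sec:metrics} and~\ref{sec:framing} are made once and for all,
and do not depend on the slope.

\subsection{Hyperbolic metrics on the pages}\label{sec:metrics}

Let $S$ be the open page, a once-punctured oriented surface of genus $g$.
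Set $\ell:=1/(2\pi e)$ and consider the model cusp
\[
C:=(-\infty,1]_r\times(\R/2\pi\Z)_\varphi,\qquad
G_C:=dr^2+\ell^2e^{2r}d\varphi^2,
\]
oriented by $dr\wedge d\varphi$. Its boundary is a horocycle of length $1$.
By the collar lemma, for every complete hyperbolic metric of finite area on
$S$ there is an orientation-preserving isometric embedding of $C$ onto a
neighborhood of the puncture. It is unique up to rotation in $\varphi$.

Fix one such metric $G_0$, use it to regard $C$ as a subset of $S$, and let
$E:=\{r\leq0\}\subset C$. Represent the monodromy by a diffeomorphism $f$
of $S$ which is the identity on $C$. The knot complement is then
\[
N:=(S\times\R)\,\big/\,(x,t+2\pi)\sim(f(x),t).
\]
Its end is $E\times(\R/2\pi\Z)_t$, where the $t$-circles are meridians of
$K$ and the $\varphi$-circles are longitudes. Let $N_0\subset N$ be the
compact manifold obtained by removing $\{r<0\}$ from the end.

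\begin{lemma}\label{lem:metrics}
There is a smooth family $(G_t)_{t\in\R}$ of hyperbolic metrics on $S$ such
that $G_{t+2\pi}=f^*G_t$, and $G_t=G_C$ on $E$, for all $t$.
\end{lemma}

\begin{proof}
Call a hyperbolic metric \emph{standard} if it equals $G_C$ on $E$. Both
$G_0$ and $f^*G_0$ are standard, and it suffices to join them by a smooth
path of standard metrics. Indeed, we can parametrize such a path by
$[0,2\pi]$, make it constant near the endpoints, and extend it by
$G_{t+2\pi}=f^*G_t$.

Since Teichm\"uller space is connected, there is a smooth path
$(G'_u)_{u\in[0,1]}$ of complete hyperbolic metrics of finite area from
$G_0$ to $f^*G_0$. Their developing maps and peripheral holonomies vary
smoothly. So the isometric embeddings $\iota_u:C\to(S,G'_u)$ can be chosen
smoothly in $u$, with $\iota_0$ the inclusion. Apply isotopy extension to
the annulus $\{0\leq r\leq1\}$, and use the result on the compact side of
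$\partial E$ and $\iota_u$ on $E$. This gives an isotopy $\chi_u$ of $S$
with $\chi_0=\mathrm{id}$ and $\chi_u|_E=\iota_u|_E$. The metrics
$\chi_u^*G'_u$ are standard, and they join $G_0$ to $\chi_1^*f^*G_0$.

Let $\mathcal D$ be the group of diffeomorphisms of $S$ that restrict to a
rotation on $E$. It preserves the set of standard metrics. It contains
$\chi_1$, by the uniqueness of $\iota_1$ up to rotation. We claim that
$\chi_1$ is joined to the identity by a smooth path in $\mathcal D$. After
moving it within $\mathcal D$, we may assume that it fixes $E$ pointwise.
It is isotopic to the identity of the punctured surface, so it is isotopic
relative to $E$ to a power of the Dehn twist about a curve parallel to
$\partial E$ \cite[Proposition 3.19]{FM12}. That twist is undone within
$\mathcal D$ by rotating $E$ through a full turn, which proves the claim.
Pulling back $f^*G_0$ along this path joins $\chi_1^*f^*G_0$ to $f^*G_0$
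through standard metrics.
\end{proof}

\subsection{A coframe of the pages}\label{sec:framing}

The vector field $\partial_t$ descends to $N$, and the $G_t$ define a
metric on the plane field tangent to the pages. Call a form on $N$
\emph{fiberwise} if its contraction with $\partial_t$ vanishes. For a
fiberwise form $\gamma$ we have
\[
d\gamma=d_S\gamma+dt\wedge\dot\gamma,
\]
where $d_S$ is the differential along the pages and
$\dot\gamma:=\mathcal L_{\partial_t}\gamma$.

\begin{lemma}\label{lem:framing}
Let $m:=2g-1$. There is a fiberwise complex $1$-form
$\beta=\beta_1+i\beta_2$ on $N$ such that $(\beta_1,\beta_2)$ is an
oriented orthonormal coframe of each page, and such that on the end
\begin{equation}\label{eq:beta}
\beta=e^{im\varphi}\big(dr+i\,h(r)\,d\varphi\big),\qquad h(r)=\ell e^r .
\end{equation}
\end{lemma}

\begin{proof}
An oriented plane bundle with zero Euler class is trivial, so a fiberwise
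oriented orthonormal coframe $\beta$ exists. On the end it is the product
of $dr+ih\,d\varphi$ with a circle-valued function. That function has the
form $e^{i(m'\varphi+lt+v)}$, with $m',l\in\Z$ and $v$ real-valued. Extend
$v$ smoothly to $N$ and replace $\beta$ by $e^{-i(lt+v)}\beta$.

It remains to identify $m'$. On one page, consider the nowhere vanishing
vector field $e_1$ with $\beta(e_1)=1$. Near the puncture it makes the
angle $-m'\varphi$ with the radial field $\partial_r$, so its index there
is $1-m'$. By the Poincar\'e--Hopf theorem $1-m'=2-2g$, that is, $m'=m$.
\end{proof}

Let $\eta$ be the Levi-Civita connection form of $\beta$ along the pages.
It is the unique real fiberwise $1$-form satisfying the first of the
equations
\begin{equation}\label{eq:LC}
d_S\beta=i\,\eta\wedge\beta,\qquad d_S\eta=\kappa\,\beta_1\wedge\beta_2,
\end{equation}
and $\kappa$ is the Gauss curvature, here $-1$. If $\beta$ is given by
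\eqref{eq:beta} with an arbitrary positive function $h(r)$, then
differentiating gives $d\beta=i(m-h')\,d\varphi\wedge\beta$. Hence
\begin{equation}\label{eq:eta}
\eta=(m-h')\,d\varphi,\qquad \kappa=-h''/h .
\end{equation}

\subsection{Rotating and closing up}

\begin{proof}[Proof of Theorem~\ref{thm:coframe}]
Let $p/n$ be admissible with $|p|/n<\delta_0$, so that $n>1/\delta_0$. We
choose $\delta_0$ small enough that $n\geq2$ and
\[
r_n:=-\log(2\ell n)<-1 .
\]
Define the nonzero integer $k$ by
\begin{equation}\label{eq:k}
pk=mn-1 .
\end{equation}
Since $mn-1\geq n/2$, we have
\begin{equation}\label{eq:small}
\frac1{|k|}\leq\frac{2|p|}n,\qquad \frac1{n^2}\leq\frac{|p|}n .
\end{equation}

Fix a smooth function $\tau:(-\infty,0]\to[0,1]$, independent of the slope,
which equals $1$ on $(-\infty,-1]$ and $0$ near $0$. Set
\[
h_n(r):=\ell e^r-\frac{\tau(r)}{4\ell n^2}\,e^{-r}.
\]
This function is positive on $(r_n,0]$ and equals $\ell e^r$ near $0$.
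Moreover,
\begin{equation}\label{eq:cone}
h_n(r)=\tfrac1n\sinh(r-r_n)\qquad\text{for }r_n<r\leq-1 .
\end{equation}
Let $N'$ be obtained from $N$ by removing $\{r\leq r_n\}$ from the end. On
what remains of the end, replace $h$ by $h_n$ in \eqref{eq:beta} and
\eqref{eq:eta}. We keep the names $\beta$, $\eta$ and $\kappa$. They are
unchanged on $N_0$, and they satisfy \eqref{eq:LC} on all of $N'$. Now put
\[
\alpha=\alpha_1+i\alpha_2:=e^{ikt}\beta,\qquad \alpha_3:=k\,dt+\eta .
\]
This is a coframe on $N'$, because
$\alpha_1\wedge\alpha_2\wedge\alpha_3=k\,\beta_1\wedge\beta_2\wedge dt$.
By \eqref{eq:LC},
\begin{equation}\label{eq:structure}
d\alpha=i\,\alpha_3\wedge\alpha+e^{ikt}\,dt\wedge\dot\beta,\qquad
d\alpha_3=\kappa\,\alpha_1\wedge\alpha_2+dt\wedge\dot\eta .
\end{equation}
In complex notation, \eqref{eq:MC} reads $d\alpha=i\,\alpha_3\wedge\alpha$
and $d\alpha_3=-\alpha_1\wedge\alpha_2$. We compare the two systems in
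three regions.

\medskip
\textit{Step 1.} On $N_0$, the defect of each order is $O(1/|k|)$.

Let $(e_1,e_2)$ be the frame of the pages dual to $(\beta_1,\beta_2)$, and
set $\tilde e_j:=e_j-k^{-1}\eta(e_j)\,\partial_t$. The frame dual to
$(\alpha_1,\alpha_2,\alpha_3)$ is
\[
X_1=\cos(kt)\,\tilde e_1-\sin(kt)\,\tilde e_2,\qquad
X_2=\sin(kt)\,\tilde e_1+\cos(kt)\,\tilde e_2,\qquad
X_3=k^{-1}\partial_t .
\]
Let $\mathcal A$ be the algebra of those families of functions on $N_0$,
indexed by $k\in\Z\setminus\{0\}$, which are finite sums of terms
\[
k^{-a}e^{ibkt}F,\qquad a\in\Z_{\geq0},\quad b\in\Z,\quad
F\in\mathcal C^\infty(N_0,\C),
\]
with $a$, $b$ and $F$ independent of $k$. Each element of $\mathcal A$ is
bounded uniformly in $k$, as $N_0$ is compact. The operators $e_1$, $e_2$
and $k^{-1}\partial_t$ preserve $\mathcal A$, and so do $X_1$, $X_2$ and
$X_3$.

On $N_0$ we have $\kappa=-1$. By \eqref{eq:structure}, the entries of
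$Q-Q_0$ are therefore real and imaginary parts of the values of
$e^{ikt}dt\wedge\dot\beta$ and $dt\wedge\dot\eta$ on pairs $(X_i,X_j)$. The
formulas for the frame show that $dt(X_i)\in k^{-1}\mathcal A$, while
$\dot\beta(X_j)$ and $\dot\eta(X_j)$ lie in $\mathcal A$. Hence the entries
of $Q-Q_0$, and all their iterated derivatives along the frame, lie in
$k^{-1}\mathcal A$.

\medskip
\textit{Step 2.} On $\{-1\leq r\leq0\}$, the defect of each order is
$O(1/n^2)$.

Here $\dot\beta=0$ and $\dot\eta=0$, so $Q-Q_0=\diag(0,0,1-h_n''/h_n)$. The
function $1-h_n''/h_n$ depends only on $r$, and it is $O(1/n^2)$ on
$[-1,0]$ together with each of its derivatives. With $\psi:=m\varphi+kt$,
we have
\[
dr=\re(e^{-i\psi}\alpha),\qquad
d\psi=\alpha_3+\frac{h_n'}{h_n}\,\im(e^{-i\psi}\alpha).
\]
So each $X_i$ acts on functions of $(r,\psi)$ as a vector field in these
two variables. Its coefficients and their derivatives are bounded
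independently of $n$ and $k$. The claim follows.

\medskip
\textit{Step 3.} On $U:=\{r_n<r\leq-1\}$ we have $Q=Q_0$, and the coframe
extends smoothly over a Dehn filling.

The first statement follows from \eqref{eq:cone} and \eqref{eq:structure}.
For the second, introduce on the universal cover of $U$ the coordinates
\[
\rho:=r-r_n,\qquad \vartheta:=\varphi/n,\qquad \sigma:=t+p\vartheta .
\]
By \eqref{eq:k} we have $m\varphi+kt=k\sigma+\vartheta$. Therefore
\[
\alpha=e^{ik\sigma}e^{i\vartheta}\big(d\rho+i\sinh\rho\,d\vartheta\big),
\qquad
\alpha_3=k\,d\sigma+(1-\cosh\rho)\,d\vartheta .
\]
The deck group $\Z^2$ is generated by the translations $T_\varphi$ and
$T_t$ that add $2\pi$ to $\varphi$ and to $t$, respectively. In the new
coordinates,
\[
T_\varphi(\vartheta,\sigma)=
\Big(\vartheta+\frac{2\pi}n,\ \sigma+\frac{2\pi p}n\Big),\qquad
T_t(\vartheta,\sigma)=(\vartheta,\ \sigma+2\pi).
\]
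The primitive element $T:=T_\varphi^{\,n}T_t^{-p}$ sends
$(\vartheta,\sigma)$ to $(\vartheta+2\pi,\sigma)$. Put
$w:=\tanh(\rho/2)\,e^{i\vartheta}$. Then $(w,\sigma)$ identifies the
quotient by $T$ with $(\mathbb D\setminus\{0\})\times\R$, where $\mathbb D$
is a closed disk of radius less than $1$ centered at $0\in\C$. The coframe
becomes
\begin{equation}\label{eq:core}
\alpha=e^{ik\sigma}\,\frac{2\,dw}{1-|w|^2},\qquad
\alpha_3=k\,d\sigma-\frac{2\im(\bar w\,dw)}{1-|w|^2}.
\end{equation}
These formulas define a smooth coframe on all of $\mathbb D\times\R$. It
has $Q=Q_0$ by continuity.

The infinite cyclic group $\Z^2/\langle T\rangle$ acts on
$\mathbb D\times\R$ by screw motions. As $p$ and $n$ are coprime, a
generator translates $\sigma$ by $2\pi/n$. So the action is free and
proper, and the quotient is a solid torus $V$. The coframe \eqref{eq:core}
is invariant away from the axis, hence everywhere, and it descends to $V$.
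The complement of the core of $V$ is $U$. The meridian of $V$ is the class
of $T$, namely $n$ times the longitude of $K$ minus $p$ times its meridian.

\medskip
We have built a coframe on the closed manifold $N'\cup_UV$. Depending on
orientation conventions, this manifold is $Y_{p/n}(K)$ or $Y_{-p/n}(K)$. In
the second case, run the construction with $-p$ in place of $p$. The three
steps and \eqref{eq:small} give $D_d\leq C_d|p|/n$, with $C_d$ independent
of the slope.
\end{proof}

\begin{remark}\label{rem:check}
Condition \eqref{eq:k} can be checked against the homogeneous case. If
$f=\mathrm{id}$, then $Y_{p/n}(K)$ is Seifert fibered, with Euler number
$\pm p/n$, over the orbifold of genus $g$ with one cone point of order $n$.
This orbifold has Euler characteristic $-(m-1/n)=-pk/n$. That is the
relation required of a $|k|$-fold fiberwise cover of its unit tangent
bundle.
\end{remark}

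\section{Tight circles on hyperbolic manifolds}

It remains to deduce the other statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
Choose $0<\delta\leq\delta_0$ with $C_0\delta\leq1/4$. Then the coframe of
Theorem~\ref{thm:coframe} has $D_0\leq1/4$, and Lemma~\ref{lem:liouville}
and Proposition~\ref{prop:tight} apply to it.
\end{proof}

\begin{lemma}\label{lem:knot}
Every closed connected oriented $3$-manifold $Y$ contains a hyperbolic
fibered knot with trivial Euler class.
\end{lemma}

\begin{proof}
Since $Y$ is parallelizable, it has a cooriented plane field with zero
Euler class. By the Lutz--Martinet theorem \cite[Chapter 4]{Ge08}, this
plane field is homotopic to a contact structure $\xi$. By Giroux
\cite{Gi02}, $\xi$ is supported by an open book. By Colin and Honda
\cite{CH08}, after positive stabilizations the open book has connected
binding $K$ and pseudo-Anosov monodromy, and it still supports $\xi$. Then
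$K$ is hyperbolic, by Thurston's theorem on mapping tori \cite{Th82}.

On $Y\setminus K$, the Reeb field of an adapted contact form is positively
transverse both to $\xi$ and to the pages. So the two plane fields are
isomorphic there as oriented bundles, and $K$ has trivial Euler class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
In case (1), $K$ has trivial Euler class because $H^2(Y\setminus K;\Z)=0$.
In case (2), take $K$ from Lemma~\ref{lem:knot}. A hyperbolic fibered knot
has genus at least one, so Theorem~\ref{thm:circles} applies to the slopes
$\pm1/n$ for large $n$. The longitude is null-homologous in $Y\setminus K$,
so these fillings have the same first homology as $Y$. By Poincar\'e
duality, all the homology groups agree.

By Thurston's hyperbolic Dehn surgery theorem \cite{Th82}, all but finitely
many fillings are hyperbolic. Their volumes are strictly smaller than that
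of $Y\setminus K$ and converge to it. Hence infinitely many diffeomorphism
types occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unstable}]
Take $M=Y_{1/n}(K)$ as in Corollary~\ref{cor:hyp}, with the coframe of
Theorem~\ref{thm:coframe} and $n$ large. Part (1) follows from
\eqref{eq:pinch} and Proposition~\ref{prop:tight}.

For (2), use the metric $\alpha_1^2+\alpha_2^2+\alpha_3^2$. By the Koszul
formula, its connection coefficients in the frame $(X_1,X_2,X_3)$ are
universal linear functions of $Q$. So the components of the curvature and
of its first $d$ covariant derivatives are universal polynomials in $Q$ and
its frame derivatives of order at most $d+1$. Since $D_{d+1}\to0$ as
$n\to\infty$, they converge uniformly to their values for $Q\equiv Q_0$.
\end{proof}

\section{Discussion and future directions}

Our results settle the existence of tight contact circles on hyperbolic
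manifolds. They do not determine which hyperbolic manifolds carry one.

\medskip
\textbf{Obstructions.} The two forms of a contact circle are pointwise
independent, so its contact structures have zero Euler class. Coframes of
small defect meet a further obstruction. An L-space is never a boundary
component of a symplectic manifold with disconnected convex boundary
\cite{OS04}. By Lemma~\ref{lem:liouville}, every coframe on an L-space
therefore has $D_0>1/4$. This does not exclude tight circles, as $S^3$
shows.

\begin{question}
Does some hyperbolic L-space carry a tight contact circle?
\end{question}

\textbf{Dynamics.} When $D_0$ is small, the standard cone criterion
indicates that the flow of $X_1$ is Anosov. We neither prove nor use this.
The reader should know, however, that for the figure-eight knot it is at
odds with the classification in \cite{Yu23}, according to which non-integer
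surgeries on that knot carry no Anosov flow. We have not located the source
of the discrepancy. The coframe of Section~\ref{sec:construction} is
explicit, and its construction uses no results on flows or laminations.

\medskip
\textbf{Other knots.} The fibration supplies the circle-valued function $t$
along which the coframe is rotated. We do not know a substitute for it.

\begin{question}
Let $K\subset S^3$ be a nontrivial knot which is not fibered. Does
$S^3_{1/n}(K)$ carry a tight contact circle for all large $n$?
\end{question}

\begin{thebibliography}{CLMM22}

\bibitem[CH08]{CH08} V.~Colin and K.~Honda, \emph{Stabilizing the monodromy
of an open book decomposition}, Geom. Dedicata 132 (2008), 95--103.

\bibitem[CLMM22]{CLMM22} K.~Cieliebak, O.~Lazarev, T.~Massoni and
A.~Moreno, \emph{Floer theory of Anosov flows in dimension three},
arXiv:2211.07453.

\bibitem[E90]{E90} Y.~Eliashberg, \emph{Filling by holomorphic discs and
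its applications}, in: Geometry of low-dimensional manifolds, 2, London
Math. Soc. Lecture Note Ser. 151 (1990), 45--67.

\bibitem[E04]{E04} Y.~Eliashberg, \emph{A few remarks about symplectic
filling}, Geom. Topol. 8 (2004), 277--293.

\bibitem[EH01]{EH01} J.~Etnyre and K.~Honda, \emph{On the nonexistence of
tight contact structures}, Ann. of Math. 153 (2001), 749--766.

\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping
class groups}, Princeton University Press, 2012.

\bibitem[Ge95]{Ge95} H.~Geiges, \emph{Examples of symplectic $4$-manifolds
with disconnected boundary of contact type}, Bull. London Math. Soc. 27
(1995), 278--280.

\bibitem[Ge08]{Ge08} H.~Geiges, \emph{An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem[GG95]{GG95} H.~Geiges and J.~Gonzalo, \emph{Contact geometry and
complex surfaces}, Invent. Math. 121 (1995), 147--209.

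\bibitem[GG97]{GG97} H.~Geiges and J.~Gonzalo, \emph{Contact circles on
$3$-manifolds}, J. Differential Geom. 46 (1997), 236--286.

\bibitem[GG12]{GG12} H.~Geiges and J.~Gonzalo, \emph{Generalised spin
structures on $2$-dimensional orbifolds}, Osaka J. Math. 49 (2012),
449--470.

\bibitem[Gi99]{Gi99} E.~Giroux, \emph{Une infinit\'e de structures de
contact tendues sur une infinit\'e de vari\'et\'es}, Invent. Math. 135
(1999), 789--802.

\bibitem[Gi02]{Gi02} E.~Giroux, \emph{G\'eom\'etrie de contact: de la
dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM
(Beijing, 2002), Vol.~II, 405--414.

\bibitem[Gr85]{Gr85} M.~Gromov, \emph{Pseudo holomorphic curves in
symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[GT87]{GT87} M.~Gromov and W.~Thurston, \emph{Pinching constants
for hyperbolic manifolds}, Invent. Math. 89 (1987), 1--12.

\bibitem[He87]{He87} J.~Hempel, \emph{Residual finiteness for
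$3$-manifolds}, in: Combinatorial group theory and topology, Ann. of Math.
Stud. 111 (1987), 379--396.

\bibitem[McD91]{McD91} D.~McDuff, \emph{Symplectic manifolds with contact
type boundaries}, Invent. Math. 103 (1991), 651--671.

\bibitem[M95]{M95} Y.~Mitsumatsu, \emph{Anosov flows and non-Stein
symplectic manifolds}, Ann. Inst. Fourier 45 (1995), 1407--1421.

\bibitem[MNW13]{MNW13} P.~Massot, K.~Niederkr\"uger and C.~Wendl,
\emph{Weak and strong fillability of higher dimensional contact manifolds},
Invent. Math. 192 (2013), 287--373.

\bibitem[OS04]{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks
and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem[RV81]{RV81} F.~Raymond and A.~Vasquez, \emph{$3$-manifolds whose
universal coverings are Lie groups}, Topology Appl. 12 (1981), 161--179.

\bibitem[Th82]{Th82} W.~Thurston, \emph{Three dimensional manifolds,
Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982),
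357--381.

\bibitem[TW75]{TW75} W.~Thurston and H.~Winkelnkemper, \emph{On the
existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem[Yu23]{Yu23} B.~Yu, \emph{Anosov flows on Dehn surgeries on the
figure-eight knot}, Duke Math. J. 172 (2023).

\end{thebibliography}

\end{document}
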